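\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\dom{\mathsf{dom}}
\newcommand\ipar{\mathsf{ipar}}
\newcommand\opar{\mathsf{opar}}
\newcommand\move{\mathsf{move}}
\newcommand\nxt{\mathsf{next}}
\newcommand\match{\mathsf{match}}
\newcommand\ocont{\subseteq_o}
\newcommand\oeq{=_o}

\title{\bf Short Proofs for Resynchronizers of Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bose, Krishna, Muscholl, Penelle and Puppis proved that every rational
resynchronizer is captured by a $1$-bounded regular resynchronizer. We give a
short proof of this theorem. A run of the rational resynchronizer is cut along
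the word that it writes, rather than the word that it reads, and each piece is
summarized by an element of a finite monoid. We also give a short proof of their
theorem that bounded regular resynchronizers can be synthesized for unambiguous
two-way transducers, which avoids the regularity test for unambiguous Parikh
automata.
\end{abstract}

\section{Introduction}

A finite-state transducer transforms input words into output words. Its
\emph{origin semantics}, due to Boja\'nczyk~\cite{Boj14}, also records the input
position at which each output letter is produced. Containment of
non-deterministic transducers is undecidable in the classical semantics, but
becomes decidable with origins, even for two-way transducers~\cite{BMPP18}. The
price is that a small change in the timing of the output makes two transducers
inequivalent.

Resynchronizers specify which changes of origin are tolerated. The
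\emph{rational} resynchronizers of Filiot, Jecker, L\"oding and
Winter~\cite{FJLW16} are one-way transducers acting on interleavings of the input
and the output. The \emph{regular} resynchronizers of Bose, Muscholl, Penelle and
Puppis~\cite{BMPP18} describe the change by regular properties of the input, and
apply to two-way transducers as well. It was conjectured in~\cite{BMPP18} that
the second formalism captures the first. Bose, Krishna, Muscholl, Penelle and
Puppis~\cite{BKMPP19} proved this, and went on to study when a resynchronizer
between two given transducers exists.

We give new proofs of the two results of~\cite{BKMPP19} whose proofs are long:
\begin{enumerate}
\item the main expressiveness theorem, that rational resynchronizers are captured
  by $1$-bounded regular ones (Theorem~\ref{thm:main});
\item decidability of the synthesis of bounded regular resynchronizers for
  unambiguous two-way transducers (Theorem~\ref{thm:synth} and
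  Corollary~\ref{cor:synth}).
\end{enumerate}
The proofs are independent of each other and use no lemma of~\cite{BKMPP19}. We
do not revisit the results of that paper on synthesis for one-way transducers.

The proof of the first result in~\cite{BKMPP19} distributes a run of the rational
resynchronizer according to the \emph{source} origins. Since $\nxt$ constraints
see only \emph{target} origins, it must check its annotations by inverting the
$\move$ relations, which are themselves defined from those annotations. It first
handles output blocks of bounded length, using offsets and two matchings. It then
reduces to this case by factorizing arbitrary blocks along loops. We distribute
the run according to the target origins, so that the annotations can be checked
directly. We also store only the image of each block in a finite monoid, so that
the length of a block is irrelevant. The offsets, the inversion, the loop
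factorization and the case distinction all disappear.

For the second result, \cite{BKMPP19} builds a resynchronizer from unambiguous
Parikh automata, compares it with normalized regular resynchronizers, and applies
the regularity test of Cadilhac, Finkel and McKenzie~\cite{CFM13}. We only have
to test whether one semilinear set of integers is finite.

Several ingredients are borrowed. Bounded lag is classical~\cite{EM65,FS93} and
is also the starting point of~\cite{BKMPP19}. Summarizing factors in a finite
monoid is the usual composition method for regular languages. In the two-way
case, the encoding of output positions and their comparison by counting are those
of~\cite{BKMPP19}; the counting idea goes back to Gurari~\cite{Gur82}. The
quantity that we bound is, up to sign, the weight difference of Filiot, Jecker,
L\"oding and Winter~\cite{FJLW23}. The cut-and-paste step that bounds it is the
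idea behind the \emph{limited traversal} criterion of Kuperberg and
Martens~\cite{KM20}, who used that criterion to prove undecidability for
arbitrary transducers. We know of no proof of either result other than those
of~\cite{BKMPP19}, but have not been able to compare with the account in Bose's
thesis~\cite{Bose21}.

\section{Preliminaries}

\paragraph*{Origin graphs.}
Fix disjoint input and output alphabets $\Sigma$ and $\Gamma$. An \emph{origin
graph} is a triple $(u,v,f)$ with $u\in\Sigma^*$, $v\in\Gamma^*$, and $f$ a map
from the positions of $v$ to those of $u$. If endmarkers are allowed as origins,
we count them as letters of $u$. A \emph{synchronized word} is a word over
$\Sigma\uplus\Gamma$ that does not begin with an output letter. It represents
$(u,v,f)$, where $u,v$ are its two projections and $f(x)$ is the number of input
letters preceding its $x$-th output letter. Each origin graph with non-decreasing
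$f$ is represented by exactly one synchronized word.

\paragraph*{Transducers.}
A \emph{two-way transducer} is a non-deterministic two-way automaton in which
each transition rule, and each final state, writes a word from an associated
regular language. The origin of a letter is the position of the head when the
letter is written. We allow \emph{common guess}: the transducer may annotate its
input over a finite alphabet before starting. It is \emph{one-way} if its head
only moves right. It is \emph{unambiguous} if each input has at most one
successful run, where a run includes the guess and the words written. We write
$\subseteq$ for containment of the sets of input-output pairs, and $\ocont$ and
$\oeq$ for containment and equality of the sets of origin graphs.

\paragraph*{Regular languages.}
A relation between a word and some of its positions is \emph{regular} if it
becomes a regular language when those positions are marked. We use the effective
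equivalence of finite automata, morphisms to finite monoids, and monadic
second-order logic (MSO)~\cite{Buc60}, as well as two other classical facts.
\begin{itemize}
\item A length-preserving relation realized by a one-way transducer is
  effectively realized by a \emph{letter-to-letter} one, in which each transition
  reads one letter and writes one letter, and nothing else is
  written~\cite{EM65,FS93}.
\item The set of letter-count vectors of a context-free language is effectively a
  finite union of sets $\mathbf d_0+\mathbb N\mathbf d_1+\dots+\mathbb N\mathbf
  d_r$ (Parikh's theorem~\cite{Par66}). This is needed only in
  Section~\ref{sec:synthesis}.
\end{itemize}

\section{Resynchronizations}\label{sec:resync}

A \emph{resynchronization} $R$ is a set of pairs $((u,v,f),(u,v,g))$ of origin
graphs. We call $f$ the \emph{source} and $g$ the \emph{target} origin map. For a
transducer $T$, the set $R(T)$ consists of the second components of the pairs in
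$R$ whose first component is an origin graph of $T$.

\paragraph*{Rational resynchronizers.}
A \emph{rational resynchronizer} is a one-way transducer that reads and writes
synchronized words, and preserves their projections on $\Sigma$ and on $\Gamma$.
It defines a resynchronization through the origin graphs that these words
represent.

\paragraph*{Regular resynchronizers.}
A \emph{regular resynchronizer} has two finite alphabets of parameters, which are
used to annotate inputs and outputs. An annotated output letter is called a
\emph{type}. The resynchronizer consists of a regular language $\ipar$ of
annotated inputs, a regular language $\opar$ of annotated outputs, and, for all
types $\gamma,\gamma'$, regular relations $\move_\gamma$ and
$\nxt_{\gamma,\gamma'}$ between an annotated input and two of its positions. It
accepts the pair $((u,v,f),(u,v,g))$ if $u$ and $v$ have annotations
$\hat u\in\ipar$ and $\gamma_1\cdots\gamma_{|v|}\in\opar$ such that
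\begin{align*}
  (\hat u,f(x),g(x))&\in\move_{\gamma_x} &&\text{for } 1\le x\le |v|,\\
  (\hat u,g(x),g(x+1))&\in\nxt_{\gamma_x,\gamma_{x+1}} &&\text{for } 1\le x<|v|.
\end{align*}
It is \emph{$k$-bounded} if for all $\hat u,\gamma,z$ there are at most $k$
positions $y$ with $(\hat u,y,z)\in\move_\gamma$, and \emph{bounded} if it is
$k$-bounded for some $k$.

The empty output needs a word of care, which is not made explicit
in~\cite{BKMPP19}.

\begin{example}\label{ex:empty}
Let $\Sigma=\{a\}$, $\Gamma=\{b\}$, and let $R$ be the identity on the two
synchronized words $a$ and $aab$. A regular resynchronizer containing $R$ has the
empty word in $\opar$ and an annotation of $aa$ in $\ipar$. It therefore accepts
the pair with input $aa$ and empty output, which is not in $R$.
\end{example}

Equivalence must thus be understood on non-empty outputs, where there are origins
to be moved. The last sentence of the next theorem shows that our construction
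loses nothing on empty outputs either.

\paragraph*{Rational vs regular resynchronizers.}

\begin{theorem}[\cite{BKMPP19}]\label{thm:main}
From a rational resynchronizer $R$ one can construct a $1$-bounded regular
resynchronizer $R'$ that accepts exactly the same pairs with non-empty output.
Moreover, $R'$ also agrees with $R$ on empty outputs, unless no regular
resynchronizer at all defines the same resynchronization as $R$.
\end{theorem}

The idea is to regard a run of $R$ as a decorated copy of the word that it
writes. The target origins can be read off this word directly, and the source
origins are a regular property of it. To evaluate that property from the input
alone, it suffices to know the image of each output block in a finite monoid.

Since $R$ preserves length, we may take it letter-to-letter, with state set $Q$.
Let $A$ be the set of its transitions that \emph{write} an input letter, and $B$
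the set of those that \emph{write} an output letter. Every successful run has the
form
\[
  \rho=a_1\beta_1\,a_2\beta_2\cdots a_n\beta_n,
  \qquad a_z\in A,\quad \beta_z\in B^*. \tag{$\star$}
\]
We call $\beta_z$ the $z$-th \emph{block}, and write $b_x$ for the $x$-th letter
of $\beta_1\cdots\beta_n$. The target origin of $x$ is the index of the block
containing $b_x$. Let $f_\rho$ be the origin map of the word that $\rho$
\emph{reads}. For any word $\rho$ of the form $(\star)$, let $\rho[x,y]$ be
$\rho$ with the occurrences $b_x$ and $a_y$ underlined.

\begin{lemma}\label{lem:source}
The language $L=\{\rho[x,y] : \rho \text{ is a successful run and }
f_\rho(x)=y\}$ is effectively regular.
\end{lemma}

\begin{proof}
Suppose that a prefix of a successful run reads $i$ output letters and writes $j$
output letters. It can be completed to a successful run by fewer than $|Q|$
transitions, and a successful run reads as many output letters as it writes.
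Hence $|i-j|<|Q|$. The same holds for input letters.

An automaton reading $\rho[x,y]$ checks that $\rho$ is a successful run, and
guesses a factor in $\Sigma\Gamma^+$ of the word that $\rho$ reads. Say this
factor begins at the $y'$-th input letter and ends at the $x'$-th output letter.
The possible guesses are exactly the pairs with $f_\rho(x')=y'$, so it remains to
test $x'=x$ and $y'=y$.

For the first test, count $+1$ for each output letter read, up to the guessed
one, and $-1$ for each output letter written, up to the underlined transition.
The counter holds $\min(i,x')-\min(j,x)$ and ends at $x'-x$. If $x'=x$, its
absolute value never exceeds $|i-j|<|Q|$. So the automaton can keep the counter
in its state, reject on overflow, and check that it ends at $0$. The second test
is the same, with input letters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a morphism $h$ to a finite monoid $H$, and $F\subseteq H$, such that
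$L=h^{-1}(F)$.

\paragraph*{Annotations.}
Each input position $z$ is annotated with a pair $(a_z,m_z)\in A\times H$. Each
output position $x$ is annotated with a triple $(p_x,b_x,s_x)\in H\times B\times
H$, and with two flags, \emph{first} and \emph{last}. The language $\ipar$
requires that $a_z$ writes the $z$-th input letter. The language $\opar$ requires
that $b_x$ writes the $x$-th output letter, and that the flags mark exactly the
first and the last position.

A non-decreasing map $g$ interleaves the letters $a_z$ and $b_x$ into a word
$\rho$ of the form $(\star)$, by placing $b_x$ in block $g(x)$. We call the
annotations \emph{correct for $g$} if $g$ is non-decreasing, $m_z=h(\beta_z)$ for
all $z$, and, for all $x$, the elements $p_x$ and $s_x$ are the images under $h$
of the parts of $\beta_{g(x)}$ strictly before and strictly after $b_x$.

\paragraph*{Constraints.}
Let the types $\gamma$ and $\gamma'$ carry the triples $(p,b,s)$ and
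$(p',b',s')$. Put $(\hat u,z,z')$ in $\nxt_{\gamma,\gamma'}$ if \emph{one} of the
following holds:
\begin{itemize}
\item[(N1)] $z=z'$, \ $p'=p\,h(b)$, \ and $s=h(b')\,s'$;
\item[(N2)] $z<z'$, \ $s=p'=1$, \ and $m_t=1$ for all $z<t<z'$.
\end{itemize}
Put $(\hat u,y,z)$ in $\move_\gamma$ if \emph{all} of the following hold:
\begin{itemize}
\item[(M1)] $m_z=p\,h(b)\,s$;
\item[(M2)] if $\gamma$ is flagged first, then $p=1$ and $m_t=1$ for all $t<z$;\\
  if $\gamma$ is flagged last, then $s=1$ and $m_t=1$ for all $t>z$;
\item[(M3)] $y$ is the unique position such that the product
  $h(a_1)\,m_1\cdots h(a_n)\,m_n$ belongs to $F$ after its factor $h(a_y)$ is
  replaced by $h(\underline{a_y})$ and its factor $m_z$ by
  $p\,h(\underline b)\,s$.
\end{itemize}
These relations are regular, since an automaton can evaluate the product and
uniqueness is expressible in MSO. They define $R'$, which is $1$-bounded by the
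uniqueness in (M3).

\paragraph*{Correctness.}
Consider a pair $((u,v,f),(u,v,g))$ with $v$ non-empty, and annotations in
$\ipar$ and $\opar$. If they are correct for $g$, they clearly satisfy the $\nxt$
constraints, (M1) and (M2). Conversely, assume these three conditions. The $\nxt$
constraints make $g$ non-decreasing. By (N2) and (M2), a non-empty block has
$p=1$ at its first letter and $s=1$ at its last letter. By (N1), all its values
$p_x$ and $s_x$ are then correct, and by (M1) so is its value $m_z$. For an empty
block, (N2) or (M2) gives $m_z=1$. So the annotations are correct for $g$.

For correct annotations, the product in (M3), taken for $\gamma_x$ and $z=g(x)$,
is just $h(\rho[x,y])$. Thus (M3) holds of $(f(x),g(x))$ for all $x$ if and only
if $\rho$ is a successful run and $f=f_\rho$. Altogether, $R'$ accepts the pair
if and only if some successful run $\rho$ writes the word representing $(u,v,g)$
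and satisfies $f_\rho=f$. As $R$ preserves both projections, this says exactly
that the pair is in $R$.

\paragraph*{Empty outputs.}
Restrict $\ipar$ to the regular set of inputs that occur in $R$, and put the
empty word in $\opar$ only if $R$ has a pair with empty output. Neither change
affects the above. Now $R'$ accepts the pair with input $u$ and empty output if
and only if $u$ occurs as an input in $R$ and the empty word occurs as an output
in $R$. These pairs include all pairs of $R$ with empty output. As in
Example~\ref{ex:empty}, they are accepted by every regular resynchronizer $R''$
containing $R$. Hence $R\subseteq R'\subseteq R''$ for every such $R''$, which
proves the last assertion.
\end{proof}

\section{Synthesis of Resynchronizers}\label{sec:synthesis}

We turn to the following problem.

\begin{description}
\item[Input:] two unambiguous two-way transducers $T_1,T_2$.
\item[Question:] is there a bounded regular resynchronizer $R$ with
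  $T_1\ocont R(T_2)$?
\end{description}

As in Lemma~\ref{lem:source}, we recognize that two output positions are equal by
counting. This time the counter need not be bounded, and the answer is positive
precisely when it is bounded and $T_1\subseteq T_2$.

\paragraph*{Naming output positions.}
Given an unambiguous transducer and an input in its domain, the \emph{slot} of an
output position $x$ is the pair $(y,i)$ such that $x$ is the $i$-th output
position with origin $y$. Slots inherit their order and their letters from the
output. The next lemma is standard (compare~\cite{EH01}).

\begin{lemma}\label{lem:slots}
For an unambiguous two-way transducer $T$, one can compute $N$ such that every
slot $(y,i)$ has $i\le N$. The domain $\dom(T)$, the slots, their order and their
letters are effectively MSO-definable on the input, with one formula for each
choice of indices.
\end{lemma}

\begin{proof}
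By unambiguity, a successful run repeats no configuration, and each rule that it
uses has a single possible output word (we treat final outputs as rules). Discard
the rules whose output language is not a singleton. Each rule is applied at most
once at each position, so we can take for $N$ the total length of the outputs of
the remaining rules.

Reachability between configurations is MSO-definable, using one set of positions
per state. The common guess, which is unique, can be quantified existentially. An
application of a rule belongs to the run if and only if it lies on a path from an
initial to a final configuration, and such applications are ordered by
reachability. The $i$-th letter with origin $y$ is located by a finite case
distinction on the ordered list of rules applied there.
\end{proof}

\paragraph*{Counting.}
Assume $\dom(T_1)\subseteq\dom(T_2)$, and let $N$ be a bound for both
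transducers. For $u\in\dom(T_1)$, let $g_u$ and $f_u$ be the origin maps of $T_1$
and $T_2$ on $u$. Given output positions $x_1$ of $T_1$ and $x_2$ of $T_2$, let
$w(u,x_1,x_2)$ be the word $u$ in which each position $y$ also carries the two
numbers
\[
  n_1(y)=|\{x\le x_1 : g_u(x)=y\}|,\qquad n_2(y)=|\{x\le x_2 : f_u(x)=y\}|.
\]
These words form a regular language $K$: by Lemma~\ref{lem:slots}, MSO can say
that $\{(y,i):1\le i\le n_e(y)\}$ is a non-empty initial segment of the slots of
$T_e$, for $e=1,2$. The slots of $x_1$ and $x_2$ are MSO-definable in this word,
as the last elements of the two segments.

Give position $y$ the \emph{weight} $n_2(y)-n_1(y)$. The total weight of
$w(u,x_1,x_2)$ is $x_2-x_1$. So the language $K_0$ of all words $w(u,x,x)$ is the
intersection of $K$ with the context-free language of words of weight $0$, and is
effectively context-free. Let
\[
  D=\{\text{weights of the prefixes of words in } K_0\}\subseteq\mathbb Z .
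\]

\begin{example}
Let $T_1$ copy $a^n$ from left to right, and let $T_2$ copy it from right to
left. The first half of $w(a^{2t},t,t)$ has weight $-t$, so $D$ is infinite.
\end{example}

For $i,j\le N$, let $\match_{i,j}$ consist of the triples $(u,y,z)$ such that
some output position has slot $(y,i)$ in $T_2$ and slot $(z,j)$ in $T_1$. The
\emph{target set} of a resynchronizer is the set of pairs $(u,z)$ such that
$(\hat u,y,z)\in\move_\gamma$ for some $y$, $\gamma$ and annotation $\hat u$ of
$u$. The target set of $T_1$ is the set of all pairs $(u,g_u(x))$.

\begin{theorem}\label{thm:synth}
For unambiguous two-way transducers with $T_1\subseteq T_2$, the following are
equivalent:
\begin{enumerate}
\item $T_1\ocont R(T_2)$ for some bounded regular resynchronizer $R$;
\item $D$ is finite;
\item all the relations $\match_{i,j}$ are regular;
\item $T_1\oeq R(T_2)$ for some $1$-bounded regular resynchronizer $R$ with the
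  same target set as $T_1$.
\end{enumerate}
\end{theorem}

This is the characterization of~\cite{BKMPP19} with condition~2 added. The
relations in condition~3 are the $\move$ relations of the Parikh resynchronizer
considered there.

\begin{proof}
The implication from 4 to 1 is trivial.

\paragraph*{From 1 to 2.}
Let $R$ be $k$-bounded. Take deterministic automata for its relations
$\move_\gamma$, with disjoint state sets and $S$ states in total. Fix
$u\in\dom(T_1)$, with output $v$, and write $f=f_u$ and $g=g_u$. Since $T_2$ has
only one origin graph on $u$, the resynchronizer accepts $((u,v,f),(u,v,g))$, say
with annotations $\hat u$ and $\gamma_1\cdots\gamma_{|v|}$. For $0\le c\le|u|$,
put
\[
  X=\{x: f(x)\le c<g(x)\},\qquad Y=\{x: g(x)\le c<f(x)\}.
\]
The prefix of length $c$ of $w(u,x,x)$ has weight $|X\cap[1,x]|-|Y\cap[1,x]|$. It
therefore suffices to show that $|X|,|Y|\le SkN$.

Colour each $x\in X$ by the state of the automaton for $\move_{\gamma_x}$ after
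the first $c$ letters of $(\hat u,f(x),g(x))$. Suppose that $x$ and $x'$ have the
same colour, so that $\gamma_x=\gamma_{x'}$. The first $c$ letters of
$(\hat u,f(x'),g(x'))$, followed by the remaining letters of
$(\hat u,f(x),g(x))$, form an accepted word. This word is $(\hat u,f(x'),g(x))$.
For fixed $x$, boundedness leaves at most $k$ values for $f(x')$, and hence at
most $kN$ values for $x'$. Thus $|X|\le SkN$. For $Y$, argue in the same way,
taking the prefix from $x$ and the suffix from $x'$.

\paragraph*{From 2 to 3.}
If $D$ is finite, then $K_0$ is regular: run an automaton for $K$, keep the
current weight in the state, reject if it leaves $D$, and check that it ends at
$0$. Now $(u,y,z)\in\match_{i,j}$ if and only if $u$ underlies a word of $K_0$ in
which the last slots of the two segments are $(y,i)$ for $T_2$ and $(z,j)$ for
$T_1$. This is an MSO property.

\paragraph*{From 3 to 4.}
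Use no input parameters, and let $\ipar=\dom(T_1)$. Annotate each output position
with indices $i,j\le N$ and a flag, and let $\opar$ check that the flag marks
exactly the first position, if there is one. For types $\gamma,\gamma'$ with
indices $(i,j)$ and $(i',j')$, define:
\begin{itemize}
\item $(u,y,z)\in\move_\gamma$ if $(u,y,z)\in\match_{i,j}$ and, when $\gamma$ is
  flagged, $(z,j)$ is the first slot of $T_1$;
\item $(u,z,z')\in\nxt_{\gamma,\gamma'}$ if $(z,j)$ and $(z',j')$ are consecutive
  slots of $T_1$.
\end{itemize}
This resynchronizer $R$ is regular and has the target set of $T_1$. It is
$1$-bounded, because $u$, $z$ and $j$ determine the output position, and hence
$y$. Annotating each output position with the indices of its two slots shows that
$T_1\ocont R(T_2)$.

Conversely, let $(u,v,g)\in R(T_2)$. Then $u\in\dom(T_1)$, so $v$ is also the
output of $T_1$ on $u$. If $j_x$ is the second index annotating $x$, then by
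induction on $x$ the pair $(g(x),j_x)$ is the $x$-th slot of $T_1$. Hence
$g=g_u$, and $(u,v,g)$ is an origin graph of $T_1$.
\end{proof}

\begin{corollary}[\cite{BKMPP19}]\label{cor:synth}
Given unambiguous two-way transducers $T_1,T_2$, one can decide whether
$T_1\ocont R(T_2)$ for some bounded regular resynchronizer $R$, and construct one
if it exists.
\end{corollary}

\begin{proof}
The containment $T_1\subseteq T_2$ is necessary, and can be tested in the usual
way. First check $\dom(T_1)\subseteq\dom(T_2)$. Then, for this test only, append
a fresh symbol to the outputs of both transducers. Their outputs differ on some
input if and only if $K_0$ contains a word whose two last slots carry different
letters. This is a non-emptiness test for a context-free language.

It remains to test condition~2 of Theorem~\ref{thm:synth}. The prefixes of words
in $K_0$ form a context-free language, and the weight of a word is a linear
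function of its letter counts. By Parikh's theorem, $D$ is effectively a finite
union of sets $d_0+\mathbb Nd_1+\dots+\mathbb Nd_r$. It is finite if and only if
all the periods $d_1,\dots,d_r$ of these sets are zero. In that case $D$ is known
explicitly, and the steps from 2 to 3 and from 3 to 4 construct $R$.
\end{proof}

\section{Conclusions}

Both proofs identify an output position across two descriptions of the output by
means of a counter. For a rational resynchronizer the counter is always bounded,
and a finite monoid transfers the resulting regular property to the input. This
may give larger parameter alphabets than the construction of~\cite{BKMPP19}; we
have made no attempt to optimize their size. For unambiguous two-way transducers,
boundedness of the counter is a decidable criterion for the existence of a
bounded regular resynchronizer.

Unambiguity matters in the second proof, because it determines which origin graph
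of $T_2$ must be matched with a given origin graph of $T_1$. For arbitrary
transducers the synthesis problem is undecidable~\cite{KM20}. Our argument does
not settle the case of functional two-way transducers, which is left open
in~\cite{BKMPP19,KM20}.

\end{document}
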